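\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cat}{{}^{\frown}}

\title{The oscillation stability problem for nonseparable Banach spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every Banach space embeds isometrically into an oscillation stable one: a space $Y$ such that every uniformly continuous real function on its unit sphere is almost constant on the sphere of some linear isometric copy of $Y$. No definability is assumed. The proof reduces the problem to an exact statement about transfinite words, which also yields a sharp Ramsey theorem for Banach spaces of arbitrary dimension.
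\end{abstract}

\maketitle

\section{Introduction.}

This paper is about Banach spaces whose unit sphere cannot be split by a finite coloring, once a small error is allowed. All spaces are real. We write $B_X$, $S_X$ and $\dens(X)$ for the unit ball, the unit sphere and the density of $X$. The set of linear isometric embeddings of $E$ into $X$ is denoted by $\Emb(E,X)$ and carries the operator norm distance. In a metric space, $(A)_\vep$ is the set of points at distance at most $\vep$ from some point of $A$. The starting point of the subject is the following result.

\begin{thm*}[Gowers \cite{Gow}]
For every finite coloring $\chi$ of $S_{c_0}$ and every $\vep>0$, there are a color $c$ and a normalized block sequence in $c_0$ whose closed span has its unit sphere included in $(\chi^{-1}\{c\})_\vep$.
\end{thm*}

Such a span is isometric to $c_0$, which suggests some notation. Write
\[ Y\longrightarrow (X)^E_\lambda \]
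when for every $\vep>0$ and every coloring $\chi$ of $\Emb(E,Y)$ with at most $\lambda$ colors, there are $T\in\Emb(X,Y)$ and a color $c$ such that
\[ T\circ\Emb(E,X)\subset(\chi^{-1}\{c\})_\vep. \]
For $E=\R$, the colored objects are the unit vectors. Call $Y$ \emph{oscillation stable} when $Y\longrightarrow(Y)^{\R}_k$ for every finite $k$. Equivalently, every uniformly continuous $f:S_Y\to\R$ has arbitrarily small oscillation on the spheres of suitable linear isometric copies of $Y$. This is the meaning of the term in \cite{BRHK}; nothing is required of the subspaces of $Y$.

Thus $c_0$ is oscillation stable, whereas $\ell_2$ is not, by the solution of the distortion problem due to Odell and Schlumprecht \cite{OS}. There are two obvious nonseparable relatives of $c_0$, and both have been studied. For the first one, the outcome is negative.

\begin{thm*}[H\'ajek-Novotn\'y \cite{HN}]
If $\Gamma$ is uncountable, there is a Lipschitz function on the sphere of $c_0(\Gamma)$ which does not stabilize on nonseparable subspaces.
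\end{thm*}

For the second one, it is positive, but only for definable functions.

\begin{thm*}[Bice-de Rancourt-Hubi\v{c}ka-Kone\v{c}n\'y \cite{BRHK}]
Every weak$^*$ Borel uniformly continuous map from $S_{\ell_\infty}$ to a compact metric space is arbitrarily close to a constant on the sphere of a suitable linear isometric copy of $\ell_\infty$.
\end{thm*}

These results leave the following problem open, and we have found no answer to it in the literature.

\medskip

\textbf{Question.} Is there a nonseparable oscillation stable Banach space? Is there one containing $\ell_2$?

\medskip

Our main result answers both parts, and shows that the property puts no restriction at all on subspaces.

\begin{thm}\label{thm:main}
Let $\kappa_0$ be an infinite cardinal, and let $\kappa_{n+1}=(2^{\kappa_n})^+$. Then
\[ Y=\Big(\bigoplus_{n\in\omega}\ell_\infty(\kappa_n)\Big)_{c_0} \]
is oscillation stable. In particular, every Banach space embeds isometrically into an oscillation stable Banach space.
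\end{thm}

The second sentence follows from the first because $\ell_\infty(\kappa_0)$ contains every space of density at most $\kappa_0$.

The method is not limited to colorings of vectors. Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM} proved an approximate Ramsey theorem for finite-dimensional normed spaces and finitely many colors. We show that both finiteness assumptions can be dropped.

\begin{thm}\label{thm:ramsey}
Let $\lambda$ be an infinite cardinal, and let $E$ and $X$ be Banach spaces such that $X$ and $\Emb(E,X)$ have density at most $\lambda$. Then
\[ \ell_\infty(\lambda^+)\longrightarrow(X)^E_\lambda. \]
\end{thm}

When $E$ is finite-dimensional, the hypothesis reduces to $\dens(X)\leqslant\lambda$. For instance, every Lipschitz function on the sphere of $\ell_\infty(\omega_1)$ stabilizes on copies of any given separable space. For arbitrary $E$ and $X\neq\{0\}$, the cardinal $\lambda=2^{\dens(X)}$ will do. The next result says that $\lambda^+$ is optimal, and that the definability assumption in \cite{BRHK} cannot be removed.

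\begin{thm}\label{thm:bounds}
\leavevmode
\begin{enumerate}[(i)]
\item For every infinite $\lambda$, the relation $\ell_\infty(\lambda)\longrightarrow(c_0(\lambda))^{\ell_\infty^2}_2$ fails.
\item The space $\ell_\infty$ is not oscillation stable.
\end{enumerate}
\end{thm}

Our approach comes from the work of Lopez-Abad and Nguyen Van Th\'e on the Urysohn sphere \cite{LN}. They round distances to multiples of $1/m$, which turns the problem into an exact one. They then recover a true copy along a branch of a tree of partial copies, each point being tied to a colored partner at distance $1/m$. The partners need not form a true copy themselves. This freedom is what we exploit: our colored partners will satisfy no linear relation whatsoever, so that they can be chosen one at a time. What we round is the norm of the coordinate functionals.

Two other ideas are borrowed. Our notion of largeness is modelled on the one used by Nguyen Van Th\'e and Sauer \cite{NS} to complete the program of \cite{LN}. Coordinates of slowly varying size already play a role in \cite{Gow} and \cite{BRHK}.

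There is a parallel notion for a topological group $G$, due to Kechris, Pestov and Todorcevic \cite{KPT}. Let $\widehat G$ be the left completion of $G$. The group is \emph{oscillation stable} when every bounded left uniformly continuous real function has arbitrarily small oscillation on sets of the form $\xi G$ with $\xi\in\widehat G$. It is asked in \cite{KPT} whether a non-trivial example exists, and Hjorth \cite{Hj} showed that there is no Polish one. We do not settle that question, but we obtain two partial results.

\begin{thm}\label{thm:groups}
\leavevmode
\begin{enumerate}[(i)]
\item For every infinite $\lambda$, there is a non-trivial Hausdorff group $G$ with the following property. If $f:G\to\R$ is bounded and left uniformly continuous, $H\subset G$ has size at most $\lambda$ and $\vep>0$, then $f$ has oscillation at most $\vep$ on $xH$ for some $x\in G$.
\item No non-trivial Hausdorff group of weight less than $\aleph_\omega$ is oscillation stable.
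\end{enumerate}
\end{thm}

Section \ref{sec:rounding} sets up the discrete problem, solves it, and deduces Theorems \ref{thm:ramsey} and \ref{thm:main}. Section \ref{sec:bounds} contains a consequence for metric spaces and the proofs of Theorem \ref{thm:groups}(i) and Theorem \ref{thm:bounds}. A few questions are collected in section \ref{sec:questions}. Theorem \ref{thm:groups}(ii) is proved in an Appendix.

\section{Rounding.}\label{sec:rounding}

In this section, we introduce a notion of largeness for sets of operators and establish its two basic properties. Fix a Banach space $E$, an infinite regular cardinal $\kappa$ and an integer $m\geqslant1$.

A \emph{word} is a sequence $w=(w(\gamma))_{\gamma<\alpha}$ of elements of $B_{E^*}$, called its \emph{letters}, of some length $\alpha<\kappa$. It defines an operator $\widehat w:E\to\ell_\infty(\kappa)$ of norm at most $1$ by
\[ \widehat w(x)(\gamma)=\begin{cases} w(\gamma)(x) & \text{if } \gamma<\alpha,\\ 0 & \text{otherwise.}\end{cases} \]
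For $0\leqslant j\leqslant 2m$, set
\[ r_j=1-\frac{|j-m|}{m}. \]
These numbers climb from $0$ to $1$ and come back to $0$, in steps of $1/m$. Write $w\leqslant_j w'$ when $w'$ is obtained from $w$ by appending a possibly empty word whose letters have norm at most $r_j$. This relation is transitive. Since $\kappa$ is regular, the union of a $\leqslant_j$-increasing sequence of fewer than $\kappa$ words is a word, and is a $\leqslant_j$-extension of each term.

\begin{defn*}
A \emph{ladder} is a sequence $(\W_0,\ldots,\W_{2m})$ of sets of words such that:
\begin{enumerate}[(L1)]
\item The empty word belongs to $\W_0$.
\item If $w\in\W_j$ and $w\leqslant_j w'$, then $w'\in\W_j$.
\item If $j<2m$ and $w\in\W_j$, there are $w'$ and $w''\in\W_{j+1}$ with $w\leqslant_j w'\leqslant_{j+1}w''$.
\end{enumerate}
A set $L$ of operators from $E$ to $\ell_\infty(\kappa)$ is \emph{$m$-large} when there is a ladder such that $\widehat w\in L$ for every $w\in\W_{2m}$.
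\end{defn*}

The first property is an exact pigeonhole principle.

\begin{prop}\label{prop:partition}
If the set of operators from $E$ to $\ell_\infty(\kappa)$ of norm at most $1$ is partitioned into fewer than $\kappa$ pieces, then one of the pieces is $m$-large.
\end{prop}

The second one brings us back to isometric copies. It is essential for Theorem \ref{thm:main} that it handles many large sets at once, even pairwise disjoint ones. Recall that $N\subset B_{X^*}$ is \emph{norming} when $\|x\|=\sup_{\varphi\in N}|\varphi(x)|$ for every $x\in X$.

\begin{prop}\label{prop:copies}
Let $X$ be a Banach space with a norming set of size less than $\kappa$, and let $I$ be a set of size less than $\kappa$. For $i\in I$, let $e_i\in\Emb(E,X)$ and let $L_i$ be $m$-large. Then there is $T\in\Emb(X,\ell_\infty(\kappa))$ such that for every $i\in I$, some $a_i\in L_i\cap\Emb(E,\ell_\infty(\kappa))$ satisfies
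\[ \|a_i-T\circ e_i\|\leqslant\frac1m. \]
\end{prop}

\subsection{Proof of Proposition \ref{prop:partition}.}

Let $(L_c)_{c<\mu}$ be the partition, where $\mu<\kappa$. For each $c$, we define sets $\W^c_j$ by downward induction on $j$. Put
\[ \W^c_{2m}=\{w:\widehat w\in L_c\}. \]
Let $j<2m$ and suppose that $\W^c_{j+1}$ is defined. Say that a word $v$ \emph{refuses $c$ at stage $j$} when there are no $v'$ and $v''\in\W^c_{j+1}$ with $v\leqslant_j v'\leqslant_{j+1}v''$. By transitivity, all the $\leqslant_j$-extensions of such a word also refuse $c$ at stage $j$. Put
\[ \W^c_j=\{w:\text{no $\leqslant_j$-extension of $w$ refuses $c$ at stage $j$}\}. \]

Condition (L3) holds because $w\leqslant_j w$. Condition (L2) holds for $j<2m$ by transitivity, and for $j=2m$ because appending zeros to $w$ does not change $\widehat w$. It remains to find $c$ for which (L1) holds.

\begin{claim}
For every $j\leqslant2m$, every word has a $\leqslant_j$-extension in $\bigcup_{c<\mu}\W^c_j$.
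\end{claim}

\begin{proof}
For $j=2m$, the union contains all words. Let $j<2m$, assume the claim for $j+1$, and suppose that it fails for $j$ and some word $w$. Then for every $c$, every $\leqslant_j$-extension of $w$ has a further $\leqslant_j$-extension which refuses $c$ at stage $j$. Apply this to each $c<\mu$ in turn, taking unions at limit steps and at the end. As $\mu<\kappa$, the outcome is a word $v$ which refuses every $c$ at stage $j$. But by the induction hypothesis, $v\leqslant_{j+1}v''$ for some $c$ and some $v''\in\W^c_{j+1}$. Taking $v'=v$, we see that $v$ does not refuse $c$, a contradiction.
\end{proof}

Since $r_0=0$, the claim provides a color $c$ and a word $z\in\W^c_0$ made of zeros. Any $\leqslant_0$-extension $v$ of the empty word is also made of zeros, so $v$ and $z$ have a common $\leqslant_0$-extension. The latter does not refuse $c$ at stage $0$, hence neither does $v$. So the empty word is in $\W^c_0$, and $L_c$ is $m$-large. \qed

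\subsection{Proof of Proposition \ref{prop:copies}.}

For $i\in I$, fix a ladder $(\W^i_j)_{j\leqslant2m}$ witnessing that $L_i$ is $m$-large. Let $N$ be a norming set for $X$ of size less than $\kappa$. For $\sigma\in E^*$, define the rounding
\[ \rho_j(\sigma)=\begin{cases}\sigma & \text{if }\|\sigma\|\leqslant r_j,\\ r_j\,\sigma/\|\sigma\| & \text{otherwise.}\end{cases} \]
Then $\|\rho_j(\sigma)\|\leqslant r_j$, and
\begin{equation}\label{eq:round}
\|\sigma\|\leqslant r_j+\frac1m\quad\Longrightarrow\quad\|\rho_j(\sigma)-\sigma\|\leqslant\frac1m.
\end{equation}

We build by successive end-extensions a sequence $(\varphi_\gamma)_{\gamma<\alpha}$ in $B_{X^*}$ with $\alpha<\kappa$, together with words $w_i$ ($i\in I$) of the same length $\alpha$. At any time, each $i$ has a \emph{stage} $j_i$, and we maintain:
\begin{enumerate}[(a)]
\item $w_i\in\W^i_{j_i}$,
\item $\|w_i(\gamma)-\varphi_\gamma\circ e_i\|\leqslant1/m$ for every $\gamma<\alpha$.
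\end{enumerate}
At the start, $\alpha=0$ and all the stages are $0$, so that (a) is (L1). There are $2m$ rounds, numbered from $0$ to $2m-1$. Round $j$ begins with all the stages equal to $j$, and raises them to $j+1$ one at a time, following a well-ordering of $I$.

Suppose that it is the turn of $i$. By (L3), there is a word $u$ such that $w_i\cat u\in\W^i_{j+1}$ and all the letters of $u$ have norm at most $\max(r_j,r_{j+1})$. Go through the letters $\sigma$ of $u$ in order, and for each of them do the following.
\begin{itemize}
\item Using the Hahn-Banach theorem, choose $\varphi\in X^*$ with $\varphi\circ e_i=\sigma$ and $\|\varphi\|=\|\sigma\|$, and append $\varphi$ to the sequence of functionals.
\item Append $\sigma$ to $w_i$.
\item For every $i'\neq i$, append $\rho_{j_{i'}}(\varphi\circ e_{i'})$ to $w_{i'}$.
\end{itemize}
Then set $j_i=j+1$.

Conditions (a) and (b) clearly hold for $i$. For $i'\neq i$, the word $w_{i'}$ has been replaced by a $\leqslant_{j_{i'}}$-extension, so (a) follows from (L2). Moreover $j_{i'}\in\{j,j+1\}$, so that
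\[ \|\varphi\circ e_{i'}\|\leqslant\max(r_j,r_{j+1})\leqslant r_{j_{i'}}+\frac1m, \]
and (b) follows from \eqref{eq:round}.

At limit steps and at the end of the round, take unions. The length stays below $\kappa$ because $\kappa$ is regular and $|I|<\kappa$. Condition (a) survives: the stage of a given $i$ changes only once during the round, and since $i$ reached its current stage, $w_i$ has only received letters of norm at most $r_{j_i}$. So (L2) applies.

We make one more extension between rounds $m-1$ and $m$, when all the stages are equal to $m$. Go through the functionals $\varphi\in N$, append each of them to the sequence, and append $\varphi\circ e_i$ to $w_i$ for every $i$. Since $r_m=1$, conditions (a) and (b) are preserved.

After the last round, define $T:X\to\ell_\infty(\kappa)$ by $(Tx)(\gamma)=\varphi_\gamma(x)$ for $\gamma<\alpha$, the other coordinates being $0$. Let $a_i=\widehat{w_i}$. All these operators have norm at most $1$, and they are isometric thanks to the coordinates coming from $N$. Finally, $a_i\in L_i$ by (a), and $\|a_i-T\circ e_i\|\leqslant1/m$ by (b). \qed

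\subsection{From large sets to the Ramsey theorem.}

We can now prove Theorem \ref{thm:ramsey}. Let $\kappa=\lambda^+$, let $\chi$ color $\Emb(E,\ell_\infty(\kappa))$ with at most $\lambda$ colors, and let $m\geqslant2/\vep$. The space $X$ has a norming set of size at most $\lambda$. In particular it embeds into $\ell_\infty(\kappa)$, so we may assume that $\Emb(E,X)$ is nonempty. Fix a dense subset $\{e_i:i\in I\}$ of $\Emb(E,X)$ with $|I|\leqslant\lambda$.

Add to the color classes one more piece, made of the non-isometric operators of norm at most $1$. By Proposition \ref{prop:partition}, some piece $L$ is $m$-large. Apply Proposition \ref{prop:copies} with $L_i=L$ for every $i$. The operators $a_i\in L$ are isometric, so $L$ is a color class. Every $e\in\Emb(E,X)$ is within $1/m$ of some $e_i$, and then $\|T\circ e-a_i\|\leqslant2/m\leqslant\vep$. \qed

\subsection{From large sets to oscillation stability.}

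We come to Theorem \ref{thm:main}. Here $E=\R$, and operators defined on $E$ are identified with vectors. Write $Y_n=\ell_\infty(\kappa_n)$, and note that
\[ |Y_n|=2^{\kappa_n}<\kappa_{n+1}. \]
Let $P$ be the set of finitely supported sequences in $[0,1]$ with maximum $1$. For $y=(y_n)_{n\in\omega}\in Y$, write $|y|=(\|y_n\|)_{n\in\omega}$. Fix a coloring $\chi:S_Y\to k$ with $k$ finite, and an integer $m\geqslant1$.

We first make the color of $y$ depend only on $|y|$. The downward induction below is in the spirit of the canonization lemma of Erd\H{o}s, Hajnal and Rado \cite{EHR}.

\begin{lemma}\label{lem:canon}
There are $T\in\Emb(Y,Y)$ and $\psi:P\to k$ such that for every finitely supported $y\in S_Y$,
\[ Ty\in\big(\chi^{-1}\{\psi(|y|)\}\big)_{1/m}. \]
\end{lemma}

\begin{proof}
Extend $\chi$ arbitrarily to a map from $B_Y$ to $k$. A \emph{stem} of length $n$ is a sequence $u=(u_0,\ldots,u_{n-1})$ with $u_i\in B_{Y_{i+1}}$ for $i<n$. For $t\in P$, let $n(t)$ be the least integer such that $t_i=0$ for all $i\geqslant n(t)$.

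For $t\in P$, we assign a color $\chi_t(u)$ to every stem $u$ of length $n\leqslant n(t)$, by downward induction on $n$. If $n=n(t)$, let
\[ \chi_t(u)=\chi(0,t_0u_0,\ldots,t_{n-1}u_{n-1},0,0,\ldots). \]
If $n<n(t)$, the map $a\mapsto\chi_t(u\cat a)$ is a finite coloring of $B_{Y_{n+1}}$. By Proposition \ref{prop:partition} with $\kappa=\kappa_{n+1}$, one of its classes is $m$-large. Choose such a class, call it $L_t(u)$, and let $\chi_t(u)$ be its color. Thus
\begin{equation}\label{eq:stem}
a\in L_t(u)\quad\Longrightarrow\quad\chi_t(u\cat a)=\chi_t(u).
\end{equation}
Let $\psi(t)$ be the color that $\chi_t$ gives to the empty stem.

Now fix $n$, and consider the triples $(t,u,x)$ where $t\in P$, $n(t)>n$, $u$ is a stem of length $n$ and $x\in S_{Y_n}$. There are at most $2^{\kappa_n}$ of them, since $|P|=2^{\aleph_0}$ and the entries of $u$ lie in $Y_1,\ldots,Y_n$. Apply Proposition \ref{prop:copies} with $X=Y_n$ and $\kappa=\kappa_{n+1}$, attaching to the triple $(t,u,x)$ the vector $x$ and the large set $L_t(u)$. We obtain $T_n\in\Emb(Y_n,Y_{n+1})$ such that for every such triple, $T_nx$ is within $1/m$ of a unit vector of $L_t(u)$. Define $T\in\Emb(Y,Y)$ by
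\[ Ty=(0,T_0y_0,T_1y_1,\ldots). \]

Let $y\in S_Y$ be finitely supported, let $t=|y|$, and write $y_n=t_nx_n$ with $x_n\in S_{Y_n}$. For $n<n(t)$, choose successively unit vectors
\[ a_n\in L_t(a_0,\ldots,a_{n-1})\quad\text{with}\quad\|a_n-T_nx_n\|\leqslant\frac1m. \]
Then $z=(0,t_0a_0,\ldots,t_{n(t)-1}a_{n(t)-1},0,\ldots)$ belongs to $S_Y$. As the norm of $Y$ is a supremum, $\|z-Ty\|\leqslant1/m$. Repeated use of \eqref{eq:stem} gives $\chi(z)=\psi(t)$.
\end{proof}

What is left is a coloring of $P$, which is a matter for Gowers' theorem. For $s\in S_{c_0}$, let $s^\flat\in P$ be obtained from $(|s_n|)_{n\in\omega}$ by replacing the entries smaller than $1/m$ with $0$. Color $s$ by $\psi(s^\flat)$. There are a color $c$ and a normalized block sequence $(b_p)_{p\in\omega}$ such that every unit vector in its span is within $1/m$ of some $s'\in S_{c_0}$ with $\psi((s')^\flat)=c$.

The support of $b_p$ consists of integers $n\geqslant p$, and for such $n$ we view $Y_p$ as a subspace of $Y_n$ by extending functions by $0$. Define $J:Y\to Y$ by
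\[ (Jy)_n=\begin{cases} b_p(n)\,y_p & \text{if $n$ is in the support of $b_p$,}\\ 0 & \text{if $n$ is in none of the supports.}\end{cases} \]
Each $b_p$ has supremum norm $1$, so $J\in\Emb(Y,Y)$.

Let $y\in S_Y$ be finitely supported. Then $s=\sum_p\|y_p\|b_p$ is a unit vector in the span of the $b_p$, and $|Jy|=(|s_n|)_{n\in\omega}$. Hence there is $t\in P$ with $\psi(t)=c$ and $\|t-|Jy|\|_\infty\leqslant2/m$. Choose $z\in S_Y$ with $|z|=t$ such that $z_n$ is a nonnegative multiple of $(Jy)_n$ whenever $(Jy)_n\neq0$. Then $z$ is finitely supported and $\|z-Jy\|\leqslant2/m$. Applying Lemma \ref{lem:canon} to $z$, we get
\[ TJy\in(\chi^{-1}\{c\})_{3/m}. \]
The finitely supported vectors are dense in $S_Y$, so $TJ(S_Y)\subset(\chi^{-1}\{c\})_{4/m}$. As $m$ was arbitrary, Theorem \ref{thm:main} is proved. \qed

\section{Consequences and bounds.}\label{sec:bounds}

\subsection{Metric spaces.}

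Theorem \ref{thm:ramsey} has a nonlinear counterpart, in which isometric embeddings are compared in the uniform distance.

\begin{cor*}
Let $A$ be a bounded metric space, $F\subset A$ nonempty, and $\lambda$ a cardinal. There is a bounded metric space $B$ with the following property. For every $\vep>0$ and every coloring of the isometric embeddings of $F$ into $B$ with $\lambda$ colors, there are a color $c$ and an isometric copy $\widetilde A$ of $A$ in $B$ such that every isometric embedding of $F$ into $\widetilde A$ is within $\vep$ of one of color $c$.
\end{cor*}

\begin{proof}
Add to $A$ a base point $*$ at distance $D$ from all its points, where $D$ exceeds the diameter of $A$. Let $E$ and $X$ be the Lipschitz-free spaces over $F\cup\{*\}$ and $A\cup\{*\}$. Then $F\subset DS_E$ and $A\subset DS_X$ isometrically, and every isometric embedding of $F$ into $A$ extends to an element of $\Emb(E,X)$.

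Enlarge $\lambda$ so that Theorem \ref{thm:ramsey} applies, and let $B$ be the sphere of radius $D$ in $\ell_\infty(\lambda^+)$. Give to $a\in\Emb(E,\ell_\infty(\lambda^+))$ the color of its restriction to $F$. Apply Theorem \ref{thm:ramsey} with error $\vep/D$, and take $\widetilde A=T(A)$.
\end{proof}

The error is needed here. With $\vep=0$, the statement fails as soon as $F$ has two points, since an embedding of $F$ can be colored according to a linear ordering of $B$. Even for unordered edges of graphs, Hajnal and Komj\'ath \cite{HK} showed that the exact induced Ramsey theorem consistently fails for a graph of size $\aleph_1$.

\subsection{Translates of small sets in groups.}

We prove Theorem \ref{thm:groups}(i). We need a Banach space $M\supset\ell_\infty(\lambda^+)$ in which every linear isometry between two subspaces of density at most $\lambda$ extends to a linear isometry of $M$ onto itself.

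The construction is standard. Let $Z_0=\ell_\infty(\lambda^+)$. By iterated push-outs, find $Z_{\alpha+1}\supset Z_\alpha$ such that every linear isometry between two subspaces of $Z_\alpha$ extends to an element of $\Emb(Z_\alpha,Z_{\alpha+1})$. At limit steps, take the completion of the union. Let $M=\bigcup_{\alpha<\lambda^+}Z_\alpha$. Every subspace of density at most $\lambda$ lies in some $Z_\alpha$, and a back and forth along the chain provides the required extensions.

Let $G$ be the group of linear isometries of $M$ onto itself, with the topology of pointwise convergence. Let $f$, $H$ and $\vep$ be given. There are a finite-dimensional $E\subset M$ and $\eta>0$ such that $|f(g)-f(g')|\leqslant\vep/3$ whenever the restrictions of $g$ and $g'$ to $E$ are within $\eta$ of each other. Extend each $a\in\Emb(E,Z_0)$ to some $g_a\in G$, and color $a$ by the integer part of $3f(g_a)/\vep$.

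The closed span $X$ of $\bigcup_{h\in H}h(E)$ has density at most $\lambda$. Apply Theorem \ref{thm:ramsey} with error $\eta$ to get $T\in\Emb(X,Z_0)$ and a color $c$, and extend $T$ to $x\in G$. For $h\in H$, the restriction of $xh$ to $E$ is within $\eta$ of some $a$ of color $c$, so $|f(xh)-f(g_a)|\leqslant\vep/3$. All these values $f(g_a)$ lie in an interval of length $\vep/3$, so $f$ has oscillation at most $\vep$ on $xH$. \qed

\subsection{Can $\lambda^+$ be lowered?}

We prove Theorem \ref{thm:bounds}(i). Identify an embedding of $\ell_\infty^2$ into $\ell_\infty(\lambda)$ with the pair $(u,v)$ of images of the basis vectors. For $\gamma<\lambda$, let $\|u\|_\gamma=\sup_{\beta\leqslant\gamma}|u(\beta)|$. Set
\[ A=\{(u,v):\exists\gamma<\lambda\ \ \|u\|_\gamma\geqslant3/4\text{ and }\|v\|_\gamma\leqslant1/4\},\qquad A'=\{(v,u):(u,v)\in A\}. \]
Let $(u,v)\in A$ and $(u',v')\in A'$ be witnessed by $\gamma$ and $\gamma'$. If $\gamma\leqslant\gamma'$, then $\|u-u'\|\geqslant1/2$, and otherwise $\|v-v'\|\geqslant1/2$. So $A$ and $A'$ are at distance at least $1/2$. Color an embedding red if its distance to $A$ is less than $1/4$, and blue otherwise.

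Let $T\in\Emb(c_0(\lambda),\ell_\infty(\lambda))$, and let $(e_\beta)_{\beta<\lambda}$ be the unit vectors of $c_0(\lambda)$. Choose $\gamma$ with $\|Te_0\|_\gamma\geqslant3/4$. Each coordinate of $T$ is an element of the unit ball of $\ell_1(\lambda)$, so its modulus exceeds $1/4$ on at most three of the $e_\beta$. There are fewer than $\lambda$ coordinates up to $\gamma$, hence $\|Te_\beta\|_\gamma\leqslant1/4$ for some $\beta$, necessarily nonzero.

Now $(Te_0,Te_\beta)\in A$ is at distance at least $1/4$ from all blue embeddings, and $(Te_\beta,Te_0)\in A'$ is at distance at least $1/4$ from all red ones. So the relation fails for $\vep<1/4$. \qed

\subsection{Is $\ell_\infty$ oscillation stable?}

We prove Theorem \ref{thm:bounds}(ii) by a Bernstein diagonalization. It is preceded by a classical use of almost disjoint families, as in \cite{Wh}, which cuts down the number of copies to consider. Call an element of $\Emb(\ell_\infty,\ell_\infty)$ a \emph{matrix embedding} when all its coordinates are given by elements of $\ell_1$. There are only $2^{\aleph_0}$ of these.

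\begin{claim}
The range of every $T\in\Emb(\ell_\infty,\ell_\infty)$ includes the range of a matrix embedding.
\end{claim}

\begin{proof}
The $n$-th coordinate of $T$ is the sum of an element of $\ell_1$ and of a bounded finitely additive measure $\nu_n$ on $\omega$ which vanishes on finite sets. Fix an uncountable almost disjoint family of infinite subsets of $\omega$. The variation $|\nu_n|$ is positive on only countably many of its members, so some member $A$ satisfies $|\nu_n|(A)=0$ for all $n$. The restriction of $T$ to $\ell_\infty(A)\cong\ell_\infty$ is then a matrix embedding.
\end{proof}

List the ranges of the matrix embeddings as $(Z_\alpha)_{\alpha<2^{\aleph_0}}$. Each $S_{Z_\alpha}$ contains $2^{\aleph_0}$ points at mutual distance $2$, and an open ball of radius $1$ contains at most one of them. We can therefore choose recursively $p_\alpha,q_\alpha\in S_{Z_\alpha}$ so that all the chosen points are at mutual distance at least $1$.

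The distance to $\{p_\alpha:\alpha<2^{\aleph_0}\}$ is a $1$-Lipschitz function which vanishes at each $p_\alpha$ and is at least $1$ at each $q_\alpha$. By the claim, its oscillation is at least $1$ on the sphere of every isometric copy of $\ell_\infty$. \qed

\section{Final remarks and open questions.}\label{sec:questions}

For $\kappa_0=\aleph_0$, the space of Theorem \ref{thm:main} has density $\beth_\omega$. The rapid growth of the $\kappa_n$ enters through Proposition \ref{prop:copies}, where the words must be long enough to give every vector its own turn. We do not know whether this growth can be avoided.

\medskip

\textbf{Question.} Is there an oscillation stable Banach space of density $\aleph_1$, or of density $2^{\aleph_0}$?

\medskip

Theorem \ref{thm:bounds}(i) concerns pairs of vectors, and the proof of Theorem \ref{thm:bounds}(ii) uses nonseparable subspaces. So neither of them decides the following.

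\medskip

\textbf{Question.} Does $\ell_\infty\longrightarrow(X)^\R_2$ hold for every separable $X$?

\medskip

Finally, the problem of \cite{KPT} on oscillation stable groups remains open for groups of weight at least $\aleph_\omega$.

\section{Appendix - Proof of Theorem \ref{thm:groups}(ii).}

The argument is independent of the previous sections. Its division into two cases, and the comparison of approach times in the first case, are adapted from the separable proofs of Hjorth \cite{Hj} and Melleray \cite{Me}.

Let $G$ be non-trivial, Hausdorff and of weight less than $\aleph_\omega$. Fix a nonzero continuous left-invariant pseudometric $d$ on $G$. It extends to $\widehat G$, and $y\mapsto\xi y$ preserves $d$ for every $\xi\in\widehat G$.

If $(G,d)$ is totally bounded, this map induces an isometry of the compact completion of $(G,d)$ into itself, which must be onto. Then $d(\cdot,1)$ has the same positive oscillation on every $\xi G$, and we are done.

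Otherwise, the density $\kappa$ of $(G,d)$ is some $\aleph_n$, hence is regular. There are $\delta>0$ and a set $S\subset G$ of size $\kappa$ whose points are at mutual distance at least $40\delta$. For $\kappa=\aleph_0$, this is the failure of total boundedness. For $\kappa>\aleph_0$, it holds because a union of maximal $1/p$-separated sets, $p\geqslant1$, is dense.

Fix a $d$-dense set $\{x_\alpha:\alpha<\kappa\}\subset G$, and let $V=\{v\in G:d(v,1)<2\delta\}$. Note that $V=V^{-1}$. Call a set \emph{small} when it is a union of fewer than $\kappa$ sets of diameter at most $12\delta$. Small sets are closed under left translations and under unions of fewer than $\kappa$ sets.

\medskip

Case 1: $Vg$ is not small for some $g\in G$. For $s>0$ and $y\in\widehat G$, let
\[ \tau_s(y)=\min\{\alpha:d(y,x_\alpha)<s\}. \]
Let $A=\{y\in\widehat G:\tau_{4\delta}(y)<\tau_{6\delta}(yg)\}$, and consider the continuous left-invariant pseudometric $d'(y,z)=\max(d(y,z),d(yg,zg))$. Set $f(y)=\min(\delta,d'(y,A))$.

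Let $\xi\in\widehat G$ and $\alpha=\tau_{2\delta}(\xi)$. The set $\xi Vg$ is not small, so it is not covered by the open balls of radius $6\delta$ around the $x_\beta$, $\beta\leqslant\alpha$. Hence some $v\in V$ satisfies $\tau_{6\delta}(\xi vg)>\alpha\geqslant\tau_{4\delta}(\xi v)$, and so $f(\xi v)=0$.

Suppose that $f$ has oscillation less than $\delta$ on $\xi G$. Then every $y\in\xi G$ satisfies $d'(y,a)<\delta$ for some $a\in A$, which gives
\[ \tau_{5\delta}(y)\leqslant\tau_{4\delta}(a)<\tau_{6\delta}(ag)\leqslant\tau_{5\delta}(yg). \]
So the ordinals $\tau_{5\delta}(\xi g^{-p})$, $p\in\omega$, decrease strictly. This is absurd.

\medskip

Case 2: $Vg$ is small for every $g\in G$.

\begin{claim}
If $Z\subset G$ is small and $x\in G$, there is $g\in G$ with $d(xVg,Z)\geqslant\delta$.
\end{claim}

\begin{proof}
Choose $C\subset G$ of size less than $\kappa$ with $Z\subset(C)_{12\delta}$. If $d(xVg,Z)<\delta$, then $d(xvg,c)<13\delta$ for some $v\in V$ and $c\in C$. So $g$ is within $13\delta$ of the small set $\bigcup_{c\in C}Vx^{-1}c$. The set of all such $g$ is therefore a union of fewer than $\kappa$ sets of diameter at most $38\delta$, and misses a point of $S$.
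\end{proof}

Using the claim, choose recursively $g_\alpha,h_\alpha\in G$ for $\alpha<\kappa$, so that all the sets $x_\alpha Vg_\alpha$ and $x_\alpha Vh_\alpha$ are at mutual distance at least $\delta$. Let $R=\bigcup_{\alpha<\kappa}x_\alpha Vg_\alpha$ and $f(y)=\min(\delta,d(y,R))$.

Given $\xi\in\widehat G$, pick $\alpha$ with $d(\xi,x_\alpha)<2\delta$. Then $\xi$ is the limit of a net in $x_\alpha V$, so $f(\xi g_\alpha)=0$ and $f(\xi h_\alpha)=\delta$.

In both cases, $f$ has oscillation $\delta$ on every $\xi G$, and $G$ is not oscillation stable. \qed

\begin{thebibliography}{BRHK}

\bibitem[BLLM]{BLLM} D. Barto\v{s}ov\'a, J. Lopez-Abad, M. Lupini and B. Mbombo, \emph{The Ramsey property for Banach spaces and Choquet simplices}, J. Eur. Math. Soc. 24 (2022), 1353--1388.

\bibitem[BRHK]{BRHK} T. Bice, N. de Rancourt, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, \emph{Oscillation stability by the Carlson-Simpson theorem}, arXiv:2501.18552.

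\bibitem[EHR]{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem[Gow]{Gow} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.

\bibitem[HN]{HN} P. H\'ajek and M. Novotn\'y, \emph{Distortion of Lipschitz functions on $c_0(\Gamma)$}, Proc. Amer. Math. Soc. 146 (2018), 2173--2180.

\bibitem[HK]{HK} A. Hajnal and P. Komj\'ath, \emph{Embedding graphs into colored graphs}, Trans. Amer. Math. Soc. 307 (1988), 395--409.

\bibitem[Hj]{Hj} G. Hjorth, \emph{An oscillation theorem for groups of isometries}, Geom. Funct. Anal. 18 (2008), 489--521.

\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov and S. Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem[LN]{LN} J. Lopez-Abad and L. Nguyen Van Th\'e, \emph{The oscillation stability problem for the Urysohn sphere: A combinatorial approach}, arXiv:0706.1326.

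\bibitem[Me]{Me} J. Melleray, \emph{A note on Hjorth's oscillation theorem}, arXiv:0907.0402.

\bibitem[NS]{NS} L. Nguyen Van Th\'e and N. W. Sauer, \emph{The Urysohn sphere is oscillation stable}, Geom. Funct. Anal. 19 (2009), 536--557.

\bibitem[OS]{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994), 259--281.

\bibitem[Wh]{Wh} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly 73 (1966), 285--286.

\end{thebibliography}

\end{document}
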